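\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem*{thmO}{Theorem 0}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{note}{Note}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Seifert-fibered surgery without coprime multiplicities]{Small Seifert-fibered Dehn surgery\\ without coprime multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Dean and of Miyazaki and Motegi, every triple of multiplicities containing a coprime pair is realized by a small Seifert-fibered Dehn surgery on a hyperbolic knot. Dean asked whether it is enough that the three multiplicities have no common factor. We prove that, for any choice of two multiplicities, this necessary condition is sufficient for almost every value of the third: the number of exceptions up to $x$ is $O(x/(\log x)^{2-\epsilon})$. We also show that there are no exceptions when two of the multiplicities have greatest common divisor $3$. This case accounts for $64\%$ of the triples missed by the earlier theorem.
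\end{abstract}

\maketitle

\section{Introduction}

A \emph{small Seifert-fibered space} (SSFS) is a Seifert-fibered space over $S^2$ with at most three critical fibers. By geometrization, a non-hyperbolic Dehn surgery on a hyperbolic knot in $S^3$ is reducible, toroidal, or an SSFS. Greene \cite{Greene} showed that the lens spaces obtained by integral surgery on knots are those produced by Berge's construction \cite{Berge}. No such classification is known for three critical fibers. Many examples are available, among them the primitive/Seifert-fibered knots of Dean \cite{Dean}, the families of Miyazaki and Motegi \cite{MM} and of Eudave-Mu\~noz \cite{EM, DEMM}, and the knots of Mattman, Miyazaki and Motegi \cite{MMM}, which lie outside Dean's construction.

A coarser problem is to decide which multiplicities occur. In this paper a \emph{triple} $(\mu_1,\mu_2,\mu_3)$ consists of integers greater than $1$, and their order is immaterial. A triple \emph{arises from} a knot in $S^3$ if some Dehn surgery on the knot is an SSFS whose critical fibers have these multiplicities. It is \emph{realized} if it arises from a hyperbolic knot. Surgery on a knot has cyclic first homology, so a realized triple satisfies $\gcd(\mu_1,\mu_2,\mu_3)=1$. We call such triples \emph{admissible}. To our knowledge, the best general result in the other direction is the following.

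\begin{thmO}[Dean; Miyazaki--Motegi]
Every triple with two coprime entries is realized.
\end{thmO}

Dean proved this with non-torus knots in place of hyperbolic ones \cite[Theorem 5.4]{Dean}. The hyperbolic version is due to Miyazaki and Motegi, using the knots of \cite{MM}; see \cite[Section 1.1]{Dean}.

At the end of \cite{Dean}, Dean asked whether every admissible triple is realized. The triples in question, such as $(6,10,15)$, have no coprime pair, and so do not arise from any torus knot. Dean pointed out that some of them, for instance $(6,14,105)$, do arise from his knots or from those of Eudave-Mu\~noz.

\subsection{Realizing triples with no coprime pair}

Theorem 0 says that if $\mu_1$ and $\mu_2$ are coprime, then $\mu_3$ may be chosen freely. Our first result is that the same holds, subject to admissibility, when their greatest common divisor is $3$.

\begin{thmA}
Every admissible triple with $\gcd(\mu_1,\mu_2)=3$ is realized. More generally, a triple is realized if $g=\gcd(\mu_1,\mu_2)$ is a power of an odd prime and $\mu_3\equiv\pm2 \pmod g$.
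\end{thmA}

The admissible triples missed by Theorem 0 have density $0.00612\ldots$, and the case $g=3$ alone realizes a subset of density $0.00392\ldots$ (Proposition \ref{p:density}).

Our second result places no hypothesis on $\mu_1$ and $\mu_2$.

\begin{thmB}
Let $\mu_1,\mu_2\ge2$ be arbitrary. There is a constant $\kappa$ such that the number of $\mu_3\le x$ for which $(\mu_1,\mu_2,\mu_3)$ is admissible but not realized is
$$O\left(\frac{x(\log\log x)^{\kappa}}{(\log x)^2}\right).$$
Both $\kappa$ and the implied constant depend only on $\mu_1$ and $\mu_2$.
\end{thmB}

Thus Dean's question has an affirmative answer for almost every $\mu_3$, and the exceptions, if any, are rarer than the primes. By comparison, Theorem 0 misses a positive proportion of the values of $\mu_3$ whenever $\gcd(\mu_1,\mu_2)>1$ and each of $\mu_1,\mu_2$ has a prime factor not dividing the other. We do not settle the question in full. What is left is discussed at the end of the paper.

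In Section \ref{s:torus} we construct the knots for Theorem A as curves on a once-punctured torus. In Section \ref{s:crossing} we construct the knots for Theorem B from a crossing change in the $(3,3)$ torus link, and we obtain an explicit criterion in terms of divisors (Theorem \ref{t:divisors}). Section \ref{s:hyp} shows that hyperbolicity is automatic when there is no coprime pair. The two theorems are proved in Section \ref{s:ubiquity}. Theorem 0 is used only to dispose of triples that have a coprime pair.

Both constructions have precedents. Berge's knots of types VII and VIII lie on genus one fiber surfaces \cite{Berge, Baker1}, and twisting them produces Seifert-fibered surgeries (see \cite{Motegi}). Our monodromies come from the $3$-braids that Baker used to count genus one fibered knots in lens spaces \cite{Baker2}. The second construction is a family of surgeries on a four-component chain link (compare \cite{MPR}), and it is closely related to the surgery on a one-crossing knot in a product studied by Ni \cite{Ni}. The unpublished classification of primitive/Seifert-fibered knots by Berge and Kang (see \cite{Kang}) includes knots in once-punctured tori and may well contain our examples. We therefore claim no novelty for the knots themselves, only for the realization theorems.

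\section{Knots on a once-punctured torus}
\label{s:torus}

In this section we place two curves on different pages of a genus one open book. Surgery on the first turns the ambient manifold into $S^3$, and a further surgery on the second gives an SSFS.

Here and in the next section we use a standard fact. Let $P$ be a pair of pants, and fill the three boundary tori of $P\times S^1$ along slopes at non-zero distances $a,b,c$ from the fiber. Then the result is an SSFS with multiplicities $(a,b,c)$.

\subsection{Surgery at the surface slope}

Let $F$ be a compact orientable surface of genus one with connected boundary, and let $\hat F$ be the torus obtained by capping it off. Every primitive class in $H_1(F)$ is represented by a non-separating simple closed curve. We write $\Delta$ for the absolute value of the algebraic intersection number.

\begin{dfn}
For a homeomorphism $\phi$ of $F$ fixing $\partial F$ pointwise, the \emph{open book} $N_\phi$ is the quotient of $F\times[0,1]$ in which $(p,1)$ is identified with $(\phi(p),0)$, and $p\times[0,1]$ is collapsed for each $p\in\partial F$. The \emph{surface slope} of a curve on a page $F\times\{s\}$ is the slope of a parallel curve on that page.
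\end{dfn}

Let $\alpha$ and $\gamma$ be non-separating simple closed curves in $F$. Consider the disjoint knots
$$J=\alpha\times\{\tfrac12\},\qquad K=\gamma\times\{1\}=\phi(\gamma)\times\{0\}$$
in $N_\phi$.

\begin{lem}
\label{l:page}
Perform surgery on $K$ at its surface slope, and on $J$ at a slope of distance $c$ from its surface slope. If the numbers
$$\Delta(\alpha,\gamma),\qquad \Delta(\alpha,\phi(\gamma)),\qquad c$$
are non-zero, then the result is an SSFS with these multiplicities.
\end{lem}

\begin{proof}
Write $N_\phi=H\cup H'$. Here $H\cong F\times[-1,1]$ is a regular neighborhood of the page containing $K$, and $H'$ is a slightly shrunken copy of $F\times[0,1]$ containing $J$. As in \cite[Lemma 2.1]{Dean}, the surgery on $K$ amounts to cutting $H$ along its middle level, attaching a $2$-handle along $K$ to each half, and regluing.

Some properly embedded arc in $F$ crosses $\gamma$ once. Hence each half becomes a solid torus, in which the parallel copy of $K$ on $\partial H$ bounds a meridian disk. The two solid tori meet along the disk obtained by compressing the page along $K$. The boundary of this disk is the core of the annulus $\partial F\times[-1,1]$. So a neighborhood of the disk is a $2$-handle whose union with $H'$ is $\hat F\times[0,1]$.

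It follows that surgery on $K$ yields $\hat F\times[0,1]$, filled along $\gamma$ at the top and along $\phi(\gamma)$ at the bottom. Fiber $\hat F\times[0,1]$ by circles parallel to $\alpha$. Then $J$ is a fiber, its exterior is $P\times S^1$, and the fibers have the surface slope on $\partial N(J)$. The three filling slopes are at the stated distances from the fiber.
\end{proof}

\subsection{A family of monodromies}

Write $F=A\cup B$, where $A$ is an annulus with core $\alpha$ and $B$ is a band joining the two components of $\partial A$. Choose as base point a corner $*$ at which $B$ meets $A$. Let $x$ be the component of $\partial A$ through $*$, oriented so that it leaves $*$ along $\partial F$. Let $y$ be the loop that runs along an edge of $B$ and then returns to $*$ by a spanning arc $\delta$ of $A$. Then $\pi_1(F)$ is free on $x$ and $y$, and $\partial F$ represents $xyx^{-1}y^{-1}$.

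The automorphisms
$$\tau_1\colon (x,y)\mapsto(x,\,yx),\qquad \tau_2\colon (x,y)\mapsto(xy^{-1},\,y)$$
fix the boundary word, so they are induced by homeomorphisms fixing $\partial F$ pointwise. (They are Dehn twists.) Given an odd integer $U=2l+1$, let $\phi$ be such a homeomorphism inducing $\tau_2^2\circ\tau_1^l\circ\tau_2^{-1}$. Putting $z=xy^{-2}$, we find
\begin{equation}
\label{e:phi}
\phi(x)=xy^{-1}z^l,\qquad \phi(y)=yz^l.
\end{equation}

\begin{lem}
\label{l:sphere}
If $c>0$ and $c\equiv\pm2\pmod U$, then there is a slope on $J$, at distance $c$ from the surface slope, for which surgery on $J\subset N_\phi$ yields $S^3$.
\end{lem}

\begin{proof}
The solid torus $A\times[0,1]$ has core $J$. On its boundary, $x$ has the surface slope, and the boundary $m$ of the disk $\delta\times[0,1]$ is a meridian. The fundamental group of $(F\times[0,1])-J$ is generated by $m$ and the bottom copies of $x$ and $y$. Base the top copies of $x$ and $y$ using the arc $*\times[0,1]$. For a suitable orientation of $m$, they equal $x$ and $ym$.

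The loops $x,y,m$ also generate $\pi_1(N_\phi-J)$, since $N_\phi-J$ is obtained from $H'-J$ by attaching a handlebody. In this group $x=\phi(x)$ and $ym=\phi(y)$. By \eqref{e:phi}, the first relation says that $y=z^l$, and the second that $m=z^l$. Therefore the group is generated by $z$, and
$$x=zy^2=z^U,\qquad m=z^l.$$

Since $2l\equiv-1\pmod U$, we have $cl\equiv\mp1\pmod U$. Choose $d$ with $cl+dU=\mp1$. Then $c$ and $d$ are coprime, and the slope $m^cx^d$ is at distance $c$ from $x$. Filling along it kills $z$. The resulting closed manifold is simply connected, so it is $S^3$ by the Poincar\'e conjecture \cite{MT}.
\end{proof}

\subsection{The multiplicities}

\begin{pro}
\label{p:torus}
Let $(a,b,c)$ be a triple. Suppose that there are an odd integer $U$ and an integer $k$ coprime to $a$ such that
$$b=|2a-Uk|\qquad\text{and}\qquad c\equiv\pm2\pmod U.$$
Then $(a,b,c)$ arises from a knot in $S^3$.
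\end{pro}

\begin{proof}
Take $\phi$ as above, and let $\gamma$ represent the primitive class $(k-a)x+ay$ in $H_1(F)$. Since $\alpha$ is homologous to $\pm x$, we have $\Delta(\alpha,\gamma)=a$. Abelianizing \eqref{e:phi} gives
$$\phi_*(x)=(l+1)x-Uy,\qquad \phi_*(y)=lx+(2-U)y.$$
Hence
$$\Delta(\alpha,\phi(\gamma))=|-U(k-a)+(2-U)a|=|2a-Uk|=b.$$
After the surgery on $J$ given by Lemma \ref{l:sphere}, $K$ is a knot in $S^3$. By Lemma \ref{l:page}, surgery on it at the surface slope has multiplicities $(a,b,c)$.
\end{proof}

\begin{rems}
The case $U=1$ gives every triple in which $a$ and $b$ are coprime. Taking $U=3$, $k=-1$, $a=6$ and $c=10$ gives the triple $(6,15,10)$.
\end{rems}

\section{Crossing changes in the $(3,3)$ torus link}
\label{s:crossing}

Our second construction uses two links that differ by a crossing change and that both have exterior $P\times S^1$. We choose surgery coefficients so that the first link gives $S^3$, and read off the multiplicities from the second.

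\subsection{Definition and basic properties}

Let $L=L_1\cup L_2\cup L_3$ be the closure of the full twist $\sigma_1^2\sigma_2\sigma_1^2\sigma_2$, with $L_i$ coming from the $i$th strand. It consists of three fibers of the Hopf fibration, and all linking numbers are $+1$. Its exterior is $P\times S^1$, and the fiber has slope $1$ on each component.

Let $C$ be a crossing circle for the first crossing of the braid. Thus $C$ bounds a disk that meets $L$ in one point of $L_1$ and one point of $L_2$, with opposite signs. A right-handed full twist along this disk changes that crossing, lowering the linking number of $L_1$ and $L_2$ to $0$.

The resulting link $L'$ is the closure of $\sigma_2\sigma_1^2\sigma_2$. It consists of an unknot $L_3'$ and two of its meridians, $L_1'$ and $L_2'$. Its exterior is again $P\times S^1$. Now the fiber has slope $0$ on $L_1'$ and $L_2'$, and slope $\infty$ on $L_3'$.

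\begin{pro}
\label{p:crossing}
Let $(a,b,c)$ be a triple. Suppose that there are integers $p_1,p_2,p_3$, at least one of which equals $1$, such that $p_1\equiv a$ and $p_2\equiv b \pmod 2$ and
\begin{equation}
\label{e:main}
ap_2p_3+bp_1p_3+2cp_1p_2=\pm2.
\end{equation}
Then $(a,b,c)$ arises from a knot in $S^3$.
\end{pro}

\begin{proof}
Put $v_1=(a-p_1)/2$, $v_2=(b-p_2)/2$ and $v_3=c$. Then \eqref{e:main} becomes
\begin{equation}
\label{e:det}
p_1p_2p_3+v_1p_2p_3+v_2p_1p_3+v_3p_1p_2=\pm1.
\end{equation}
In particular $p_i$ and $v_i$ are coprime. Let $N$ be obtained by surgery on $L$ with coefficients $r_i=(p_i+v_i)/v_i$. The group $H_1(N)$ is presented by the matrix
$$\begin{bmatrix} p_1+v_1&v_1&v_1\\ v_2&p_2+v_2&v_2\\ v_3&v_3&p_3+v_3\end{bmatrix},$$
whose determinant is the left side of \eqref{e:det}. So $N$ is a homology sphere.

The slope $r_i$ is at distance $|p_i|$ from the fiber. If $p_j=1$, then filling the $j$th boundary torus of the exterior of $L$ produces a circle bundle over an annulus, that is, $T^2\times I$. Hence $N$ is a union of two solid tori. Being a homology sphere, it is $S^3$.

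Regard $C$ as a knot in $N$. Perform surgery on it at the slope which has coefficient $-1$ in the diagram $L\cup C$. A right-handed Rolfsen twist \cite[Section 9H]{Rolfsen} removes $C$, replaces $L$ by $L'$, and adds to each coefficient the square of the linking number of that component with $C$. The coefficients of $L'$ are therefore
$$r_1+1=\frac{a}{v_1},\qquad r_2+1=\frac{b}{v_2},\qquad r_3=\frac{p_3+c}{c}.$$
These fractions are in lowest terms, so they are at distances $a$, $b$ and $c$ from the fiber slopes $0$, $0$ and $\infty$.
\end{proof}

For example, $(p_1,p_2,p_3)=(-4,-53,1)$ gives the triple $(14,875,10)$, to which neither Theorem 0 nor Theorem A applies.

\subsection{Which multiplicities arise?}

When one of the $p_i$ equals $1$, equation \eqref{e:main} becomes a factorization problem.

\begin{dfn}
For an integer $\mu\ge2$, put
$$\big(D(\mu),\,r(\mu)\big)=\begin{cases}\big(\mu,\ (\mu+1)/2\big)&\text{if $\mu$ is odd,}\\ (4\mu,\ 2\mu+1)&\text{if $\mu$ is even.}\end{cases}$$
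\end{dfn}

Observe that $D(\mu)$ has the same prime factors as $\mu$, and that $r(\mu)$ is invertible modulo $D(\mu)$.

\begin{lem}
\label{l:factor}
Let $(\mu,b,c)$ be a triple, and write $D=D(\mu)$ and $r=r(\mu)$. Suppose that $bc\pm D=uw$ for integers $u,w$ satisfying
$$w\equiv rb\qquad\text{and}\qquad ru\equiv c\pmod D.$$
Then $(\mu,b,c)$ arises from a knot in $S^3$.
\end{lem}

\begin{proof}
Suppose first that $\mu$ is odd. The congruences say that $2w\equiv b$ and $u\equiv2c\pmod\mu$. Put
$$p_1=1,\qquad p_2=(2w-b)/\mu,\qquad p_3=(u-2c)/\mu.$$
Then $p_1\equiv\mu$ and $p_2\equiv b\pmod2$, and
$$\mu(\mu p_2p_3+bp_3+2cp_2)=(\mu p_2+b)(\mu p_3+2c)-2bc=2uw-2bc=\pm2\mu.$$
So Proposition \ref{p:crossing} applies to $(\mu,b,c)$.

Now suppose that $\mu$ is even. Since $r^2\equiv1\pmod{4\mu}$, the congruences say that $w\equiv b+2\mu b$ and $u\equiv c+2\mu c\pmod{4\mu}$. Put
$$p_1=(w-b)/(2\mu),\qquad p_2=(u-c)/(2\mu),\qquad p_3=1.$$
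Then $p_1\equiv b$ and $p_2\equiv c\pmod 2$, and
$$2\mu(bp_2+cp_1+2\mu p_1p_2)=(2\mu p_1+b)(2\mu p_2+c)-bc=uw-bc=\pm4\mu.$$
So Proposition \ref{p:crossing} applies to $(b,c,\mu)$.
\end{proof}

For an admissible triple, such a factorization exists as soon as $bc\pm D$ has enough divisors. Divisors may have either sign.

\begin{thm}
\label{t:divisors}
Let $(\mu,b,c)$ be admissible, let $D=D(\mu)$, and let $E$ be $bc+D$ or $bc-D$. Suppose that $E\ne0$ and that every invertible residue class modulo $D$ contains a divisor of $E$. Then $(\mu,b,c)$ arises from a knot in $S^3$.
\end{thm}

\begin{proof}
Write $D=D'D''$, where every prime factor of $D'$ divides $b$ and $D''$ is coprime to $b$. Write $E=w_0u_0$, where every prime factor of $w_0$ divides $D'$ and $u_0$ is coprime to $D'$. By admissibility, $c$ is coprime to $D'$. Thus $c$ and $u_0$ are invertible modulo $D'$, while $b$ and $w_0$ are invertible modulo $D''$. With $r=r(\mu)$, the conditions
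$$\lambda\equiv ru_0c^{-1}\pmod{D'},\qquad \lambda\equiv rbw_0^{-1}\pmod{D''}$$
define an invertible class modulo $D$. Choose $\lambda$ in this class to be a divisor of $E$. It is coprime to $w_0$, so it divides $u_0$. Put $w=w_0\lambda$ and $u=u_0/\lambda$. Then $uw=E\equiv bc\pmod D$.

Modulo $D'$ we have $ru\equiv c$ by the choice of $\lambda$. Hence $uw\equiv rbu$, and cancelling the unit $u$ gives $w\equiv rb$. Modulo $D''$ we have $w\equiv rb$ by the choice of $\lambda$. Hence $rbu\equiv bc$, and cancelling the unit $b$ gives $ru\equiv c$. Now apply Lemma \ref{l:factor}.
\end{proof}

\section{Hyperbolicity}
\label{s:hyp}

For the triples that concern us, it is not necessary to identify the knots constructed above. The reduction to a companion in the next proof is standard; compare \cite[Section 4]{NZ}.

\begin{lem}
\label{l:hyp}
A triple with no coprime pair that arises from some knot in $S^3$ is realized.
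\end{lem}

\begin{proof}
Let $M$ be an SSFS with the given multiplicities, obtained by surgery on a knot $K$. The triple is admissible, so its three pairwise greatest common divisors are pairwise coprime, and they all exceed $1$. Each multiplicity is therefore at least $6$, and the base orbifold of $M$ is hyperbolic. Consequently $M$ is irreducible, has infinite fundamental group, contains no incompressible torus, and determines its multiplicities (see \cite{Scott}).

By Moser \cite{Moser}, a surgery on a torus knot or on the unknot is a lens space (possibly $S^3$ or $S^1\times S^2$), a connected sum of two lens spaces, or an SSFS with two coprime multiplicities. So $M$ is not such a surgery.

If $K$ is not hyperbolic, it is therefore a satellite \cite{Thurston}. Choose a companion $K'$ that is not itself a satellite. Let $V$ be a solid torus neighborhood of $K'$ that contains $K$, with $K$ not contained in a ball in $V$. Let $V'$ be the result of the surgery on $K$ in $V$.

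If $V'$ were reducible, then by Scharlemann \cite{Sch} the knot $K$ would be a cable and the slope would be the cabling slope. In that case $V'$, and hence $M$, would have a non-trivial lens space summand, which is impossible. So $V'$ is irreducible. The torus $\partial V$ compresses in $M$ but not in the exterior of $K'$, so it compresses in $V'$. Hence $V'$ is a solid torus, and $M$ is a surgery on $K'$. Since $K'$ is neither a torus knot nor a satellite, it is hyperbolic.
\end{proof}

Together with Theorem 0, this shows that \emph{every triple that arises from a knot in $S^3$ is realized}.

\section{The ubiquity of triples with no coprime pair}
\label{s:ubiquity}

\subsection{Pairs with odd greatest common divisor}

\begin{proof}[Proof of Theorem A]
Let $g$ be a power of the odd prime $p$, and write $\mu_1=ga$ and $\mu_2=gb$ with $a$ and $b$ coprime. The integers $2a+b$ and $2a-b$ are both coprime to $a$. They are not both divisible by $p$, since their sum and difference are $4a$ and $2b$. Let $k$ be one that is not. Then $k$ is coprime to $\mu_1$, and $|2\mu_1-gk|=\mu_2$.

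If $\mu_3\equiv\pm2\pmod g$, then Proposition \ref{p:torus} applies with $U=g$, and the triple is realized by Section \ref{s:hyp}. When $g=3$, the congruence holds for every admissible $\mu_3$.
\end{proof}

\begin{cor}
An admissible triple is realized if one of its entries is three times a prime power, or if all of its entries are less than $35$.
\end{cor}

\begin{proof}
By Theorem 0 we may assume that the three pairwise greatest common divisors exceed $1$. They are pairwise coprime, and each entry is divisible by two of them. If an entry is three times a prime power, then one of those two equals $3$, and Theorem A applies. If none of the three equals $3$, then two of them are odd and at least $5$, so some entry is at least $5\cdot7$.
\end{proof}

Next we measure how much of the gap in Theorem 0 has been filled. The \emph{density} of a set of triples is its limiting proportion in $[1,x]^3$.

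\begin{pro}
\label{p:density}
The admissible triples with no coprime pair have density $0.00612\ldots$. Those among them in which some pair has greatest common divisor $3$ have density $0.00392\ldots$.
\end{pro}

\begin{proof}
A prime $p$ divides at most one entry with probability $1-3p^{-2}+2p^{-3}$. It divides two specified entries and not the third with probability $p^{-2}-p^{-3}$. Conditions at distinct primes are independent, and $\sum p^{-2}$ converges. So the admissible triples in which $3-j$ specified pairs are coprime have density
$$A_j=\prod_p\Big(1-3p^{-2}+2p^{-3}+j\,(p^{-2}-p^{-3})\Big).$$
Numerically, $A_0=0.286747\ldots$, $A_1=0.428249\ldots$, $A_2=1/\zeta(2)$ and $A_3=1/\zeta(3)$. By inclusion and exclusion, the first density is
$$A_3-3A_2+3A_1-A_0=0.00612\ldots.$$

For the second, there are three mutually exclusive choices of the pair. With probability $(\frac19-\frac1{81})\cdot\frac23=\frac{16}{243}$, the prime $3$ divides the greatest common divisor of that pair exactly once and does not divide the third entry. No other prime may be common to that pair, and each of the other two pairs must have a common prime. The factor of $A_j$ at $3$ is $(20+2j)/27$. So the second density is
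$$3\cdot\frac{16}{243}\left(\frac{27}{24}A_2-2\cdot\frac{27}{22}A_1+\frac{27}{20}A_0\right)=0.00392\ldots.\qedhere$$
\end{proof}

\subsection{Arbitrary pairs}

The idea behind Theorem B is that almost every integer has a divisor in each invertible class modulo a fixed $D$. To count the exceptions we use two classical results.

The first is Mertens' theorem for progressions. The sum of $1/\ell$ over the primes $\ell\le y$ in a given invertible class modulo $D$ is $\varphi(D)^{-1}\log\log y+O(1)$.

The second is Brun's upper bound sieve \cite[Theorem 2.2]{HR}. Take an interval of length $X\ge y\ge2$, and for each prime $\ell\le y$ delete $\rho(\ell)$ residue classes modulo $\ell$, where $\rho(\ell)\le4$ and $\rho(\ell)<\ell$. Then the number of integers remaining is
$$O\Big(X\prod_{\ell\le y}\big(1-\rho(\ell)/\ell\big)\Big),$$
with an absolute constant.

\begin{proof}[Proof of Theorem B]
If $\mu_1=\mu_2$, then every admissible triple has a coprime pair, and Theorem 0 applies. Assume that $\mu_1\ne\mu_2$. Put $D_1=D_2=D(\mu_1)$ and $D_3=D_4=D(\mu_2)$, and define
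\begin{align*}
E_1(t)&=\mu_2t+D_1, & E_3(t)&=\mu_1t+D_3,\\
E_2(t)&=\mu_2t-D_2, & E_4(t)&=\mu_1t-D_4.
\end{align*}
The number $\mu D(\mu)$ is $\mu^2$ for odd $\mu$ and $4\mu^2$ for even $\mu$, so it determines $\mu$. Hence these four polynomials have distinct roots. Choose $\ell_0\ge4$ so that each prime $\ell>\ell_0$ is coprime to $\mu_1\mu_2$ and the four roots remain distinct modulo $\ell$. Let $G_j=(\Z/D_j\Z)^\times$, and let $k=\max_j|G_j|^2$.

Call $t$ \emph{bad} if $(\mu_1,\mu_2,t)$ is admissible but not realized, and no $E_j(t)$ is zero. The last condition discards at most two values of $t$.

Suppose that $t$ is bad. By Theorem \ref{t:divisors} and Section \ref{s:hyp}, for each $j$ some class in $G_j$ contains no divisor of $E_j(t)$. Let $H_j\le G_j$ be generated by the classes that contain at least $|G_j|$ distinct prime factors of $E_j(t)$. Every element of $H_j$ is a product of powers of these classes, with non-negative exponents less than $|G_j|$, so it contains a divisor of $E_j(t)$. We conclude that
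\begin{enumerate}
\item $H_j$ is a proper subgroup of $G_j$; and
\item at most $k$ prime factors of $E_j(t)$ lie in classes of $G_j-H_j$.
\end{enumerate}
There are finitely many possibilities for $(H_1,\dots,H_4)$. We fix one and count the corresponding bad $t\le x$, for large $x$.

Put $y=x^{1/(8k)}$. Let $P_j$ be the set of primes $\ell$ with $\ell_0<\ell\le y$ whose class lies in $G_j-H_j$. By (1) and Mertens' theorem,
\begin{equation}
\label{e:mertens}
\sum_{\ell\in P_j}\frac1\ell\ \ge\ \frac12\log\log x-O(1).
\end{equation}
Let $d_j$ be the product of the primes in $P_j$ that divide $E_j(t)$. The $d_j$ are pairwise coprime by the choice of $\ell_0$. By (2), $d=d_1d_2d_3d_4$ has at most $4k$ prime factors, so $d\le\sqrt x$.

Now fix $d_1,\dots,d_4$ as well. Then $t$ lies in a single class modulo $d$. Write $t=t_0+ds$, where $s$ lies in an interval of length $x/d\ge y$. If $\ell\in P_j$ and $\ell\nmid d$, then $\ell\nmid E_j(t)$. So for each prime $\ell\le y$ not dividing $d$, the integer $s$ avoids
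$$\rho(\ell)=\#\{j:\ell\in P_j\}$$
distinct classes modulo $\ell$. The primes dividing $d$ contribute at most $4k$ to $\sum\rho(\ell)/\ell$. By Brun's sieve and \eqref{e:mertens}, the number of such $t$ is
$$O\Big(\frac xd\exp\Big(-\sum_{j=1}^4\sum_{\ell\in P_j}\frac1\ell\Big)\Big)=O\Big(\frac{x}{d\,(\log x)^2}\Big).$$

Finally, each $d_j$ is a product of at most $k$ primes not exceeding $y$. So the sum of $1/d$ over all choices of $d_1,\dots,d_4$ is at most
$$\Big(1+\sum_{\ell\le y}\frac1\ell\Big)^{4k}=O\big((\log\log x)^{4k}\big).$$
This proves the theorem with $\kappa=4k$.
\end{proof}

\begin{note}
Dean's question remains open. Theorem B excludes one kind of negative answer: for fixed $\mu_1$ and $\mu_2$, no infinite arithmetic progression of admissible values of $\mu_3$ can fail to be realized. On the other hand, Proposition \ref{p:torus} imposes a congruence on the third multiplicity, and Theorem \ref{t:divisors} requires $bc\pm D$ to have at least $\varphi(D)$ divisors. Neither says much about triples of comparable size whose three pairwise greatest common divisors are all large. We do not know whether all of these are realized, and they seem the natural place to look for a counterexample.
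\end{note}

\begin{thebibliography}{99}

\bibitem{Baker1} K. L. Baker, \emph{Surgery descriptions and volumes of Berge knots I: Large volume Berge knots}, J. Knot Theory Ramifications 17 (2008), 1077--1097.

\bibitem{Baker2} K. L. Baker, \emph{Counting genus one fibered knots in lens spaces}, Michigan Math. J. 63 (2014), 553--569.

\bibitem{Berge} J. Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.

\bibitem{Dean} J. C. Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. 3 (2003), 435--472.

\bibitem{DEMM} A. Deruelle, M. Eudave-Mu\~noz, K. Miyazaki and K. Motegi, \emph{Networking Seifert surgeries on knots IV: Seiferters and branched coverings}, arXiv:1202.4211.

\bibitem{EM} M. Eudave-Mu\~noz, \emph{On hyperbolic knots with Seifert fibered Dehn surgeries}, Topology Appl. 121 (2002), 119--141.

\bibitem{Greene} J. E. Greene, \emph{The lens space realization problem}, Ann. of Math. 177 (2013), 449--511.

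\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{Kang} S. Kang, \emph{Hyperbolic tunnel-number-one knots with Seifert-fibered Dehn surgeries}, arXiv:2003.13978.

\bibitem{MPR} B. Martelli, C. Petronio and F. Roukema, \emph{Exceptional Dehn surgery on the minimally twisted five-chain link}, Comm. Anal. Geom. 22 (2014), 689--735.

\bibitem{MMM} T. W. Mattman, K. Miyazaki and K. Motegi, \emph{Seifert fibered surgeries which do not arise from primitive/Seifert-fibered constructions}, Trans. Amer. Math. Soc. 358 (2006), 4045--4055.

\bibitem{MM} K. Miyazaki and K. Motegi, \emph{Seifert fibered manifolds and Dehn surgery III}, Comm. Anal. Geom. 7 (1999), 551--582.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Moser} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971), 737--745.

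\bibitem{Motegi} K. Motegi, \emph{L-space surgery and twisting operation}, Algebr. Geom. Topol. 16 (2016), 1727--1772.

\bibitem{Ni} Y. Ni, \emph{Dehn surgeries on knots in product manifolds}, J. Topol. 4 (2011), 799--816.

\bibitem{NZ} Y. Ni and X. Zhang, \emph{Dehn surgery on knots in $S^3$ producing Nil Seifert fibred spaces}, arXiv:1407.0648.

\bibitem{Rolfsen} D. Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem{Sch} M. Scharlemann, \emph{Producing reducible $3$-manifolds by surgery on a knot}, Topology 29 (1990), 481--500.

\bibitem{Scott} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Thurston} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{thebibliography}

\end{document}
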